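\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Entropy production and helicity]{Entropy production in Gaussian
thermostats via helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dairbekov and Paternain that an
Anosov Gaussian thermostat on a closed surface has positive entropy
production unless its external field is a gradient, and of their result on
the cohomological equation of generalized thermostats. The Pestov identity
and the Riccati equation are replaced by the computation of the helicity of
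one $1$-form.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian surface and $E$ a vector field
on $M$, both smooth. The {\it Gaussian thermostat} with external field $E$
is the flow $\phi$ on the unit circle bundle $\pi:SM\to M$ defined by
\[
\frac{D\dot\ga}{dt}=E(\ga)-\langle E(\ga),\dot\ga\rangle\,\dot\ga .
\]
Write $F$ for its generator, and suppose that $\phi$ is Anosov. Then $\phi$
is transitive (apply Theorem \ref{ghys} below, on the orientation cover if
necessary), so it has a unique SRB measure $\rho$. Its {\it entropy
production} is
\[
e_\phi(\rho)=-\int\Div F\,d\rho .
\]

We first recall the standard reduction of the condition $e_\phi(\rho)=0$ to
a cohomological equation, following \cite{Ru,DP}. Let $J^u_t,J^s_t$ be the
unstable and stable Jacobians of $\phi_t$, let
$j^{u,s}=\frac{d}{dt}\big|_{t=0}\log J^{u,s}_t$, and let $P$ denote
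topological pressure. Three classical facts about smooth transitive Anosov
flows are needed.
\begin{itemize}
\item[(a)] The H\"older functions $-j^u$ and $j^s$ have pressure zero, and
$\rho$ is the equilibrium state of $-j^u$ \cite{BR}.
\item[(b)] Two H\"older functions with the same pressure and the same
equilibrium state have the same integral over each closed orbit
\cite[Chapter 7]{FH}.
\item[(c)] A smooth function with zero integral over each closed orbit
equals $Fu$ for some smooth $u$ \cite{LMM}.
\end{itemize}
The logarithm of the full Jacobian of $\phi_t$ differs from
$\log J^u_t+\log J^s_t$ by a uniformly bounded amount, so $\Div F$ and
$j^u+j^s$ have the same integral against every invariant measure. By (a),
\[
e_\phi(\rho)=-\Big(h_\rho(\phi)+\int j^s\,d\rho\Big)\ge -P(j^s)=0 .
\]
If equality holds, then $\rho$ is also the equilibrium state of $j^s$, and
(b) and (c) show that $\Div F$ is a smooth coboundary. Conversely, a
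coboundary has zero integral against $\rho$. Now let
$\theta=\langle E,\cdot\rangle$, and regard $1$-forms on $M$ also as
functions on $SM$. For the Liouville volume, $\Div F=-\theta$
(Lemma \ref{div}). Hence
\begin{equation}\label{reduction}
e_\phi(\rho)=0\quad\Longleftrightarrow\quad
Fu=\theta\ \text{ for some } u\in C^\infty(SM).
\end{equation}
The purpose of this note is to give a simpler proof of the following two
theorems of N.S. Dairbekov and G.P. Paternain \cite{DP}.

\medskip
\noindent{\bf Theorem A.} {\it For an Anosov Gaussian thermostat on a closed
surface, $e_\phi(\rho)=0$ if and only if $E$ is the gradient of a function
on $M$.}
\medskip

Earlier, M. Wojtkowski \cite{W} had treated closed $\theta$, and
F. Bonetto, G. Gentile and V. Mastropietro \cite{BGM} had treated harmonic
$\theta$ in constant negative curvature.

The second theorem concerns a larger class of flows. Let $M$ be oriented and
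let $i$ denote rotation by $\pi/2$. Any $\la\in C^\infty(SM)$ defines a
{\it generalized thermostat} on $SM$ by
\begin{equation}\label{gen}
\frac{D\dot\ga}{dt}=\la(\ga,\dot\ga)\,i\dot\ga .
\end{equation}
The Gaussian thermostat is the case $\la(x,v)=\theta_x(iv)$.

\medskip
\noindent{\bf Theorem B.} {\it Let $F$ generate an Anosov generalized
thermostat on a closed oriented surface $M$. Given a smooth function $h$ and
a smooth $1$-form $\theta$ on $M$, there is $u\in C^\infty(SM)$ with
\[
Fu=h\circ\pi+\theta
\]
if and only if $h=0$ and $\theta$ is exact.}
\medskip

For orientable $M$, Theorem A follows from Theorem B and \eqref{reduction}.
If $M$ is not orientable, a solution of $Fu=\theta$ lifts to the orientation
cover. Theorem B gives a primitive of the lift of $\theta$, and its average
under the deck involution descends to $M$.

The proof of Theorem B in \cite{DP} combines a Pestov identity, a second
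integral identity, a Riccati equation for the weak stable and unstable
bundles, and a Maslov index argument showing that these bundles are never
vertical. Y.M. Assylbekov and Dairbekov \cite{AD} extended the method to
Finsler surfaces. The shortest route we know in the literature is through
the work of D. Jane and Paternain \cite[Sections 2 and 3]{JP}, who adapt the
Pestov identity to a weak bundle. It needs the Riccati equation, the $C^1$
regularity of the weak bundles, and the same index argument.

Our proof rests on the {\it helicity} $\int\eta\wedge d\eta$ of a $1$-form
$\eta$. Let $\alpha,\beta$ be the two canonical semibasic $1$-forms on $SM$.
Given a solution $u$, choose the function $a$ so that
\[
\eta=du-\pi^*\theta-h\alpha-a\beta
\]
vanishes on the weak stable bundle. This bundle is integrable, so $\eta$ has
helicity zero. By Stokes' theorem the helicity is also the integral of
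$h^2+a^2$. Hence $h=a=0$, and repeating this with the weak unstable bundle
gives $du=\pi^*\theta$. We carry this out differentiating $a$ only along the
flow, so continuity of the weak bundles is enough. No commutator formula or
Riccati equation is used, and curvature never appears.

The resulting identity is equivalent to a case of those in \cite{DP,JP}
(see Remark \ref{compare}); what is new is its derivation. To define $a$ we
still need the weak bundles to be nowhere vertical. For this we keep the idea
of \cite{DP}, which goes back to R. Ma\~n\'e \cite{Ma} for geodesic flows,
and the same appeal to a theorem of E. Ghys, but we reduce the argument to
the degree of a circle-valued function on closed orbits. Helicity is
classical \cite{Ar}. Energy identities for this kind of problem originate
with R.G. Mukhometov \cite{Mu}, and a related use of Stokes' theorem on discs
appears in \cite{Iv}. The linearized thermostat is studied on covectors
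annihilating $F$, as it is here, in \cite{EM}.

\section{Preliminaries}

From now on $M$ is oriented, $\phi$ is the flow of \eqref{gen}, and $L$
denotes the Lie derivative along its generator $F$. We have $F=X+\la V$,
where $X$ generates the geodesic flow and $V$ generates the rotation of the
fibres. For $\xi\in T_{(x,v)}SM$ put
\[
\alpha(\xi)=\langle d\pi(\xi),v\rangle,\qquad
\beta(\xi)=\langle d\pi(\xi),iv\rangle .
\]
With the connection form $\psi$, which has $\psi(X)=0$ and $\psi(V)=1$,
these form a coframe satisfying Cartan's equations $d\alpha=\psi\wedge\beta$
and $d\beta=-\psi\wedge\alpha$. We orient $SM$ by the Liouville form
$\Theta=\alpha\wedge\psi\wedge\beta$. Then
\begin{equation}\label{forms}
\begin{gathered}
\alpha(F)=1,\qquad \beta(F)=0,\\
\alpha\wedge d\alpha=\beta\wedge d\beta=\Theta,\qquad \beta\wedge d\alpha=0 .
\end{gathered}
\end{equation}
The pullback of a $1$-form on $M$ is
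$\pi^*\theta=\theta_x(v)\,\alpha+\theta_x(iv)\,\beta$, and the pullback of a
$2$-form on $M$ is a multiple of $\alpha\wedge\beta$.

The following computation is needed only for \eqref{reduction}. It is local,
so it also applies to Gaussian thermostats on nonorientable surfaces.

\begin{Lemma}\label{div}
$L\Theta=V(\la)\Theta$. In particular, $\Div F=-\theta$ for a Gaussian
thermostat.
\end{Lemma}

\begin{proof}
We have $\iota_F\Theta=d\alpha-\la\,\alpha\wedge\beta$, and
$\alpha\wedge\beta$ is closed. Hence
$L\Theta=-d\la\wedge\alpha\wedge\beta=V(\la)\Theta$. If $\la=\theta_x(iv)$,
then $V(\la)=-\theta_x(v)$.
\end{proof}

\section{An integral pairing}

Let $\A$ be the space of continuous $1$-forms $\sigma$ on $SM$ such that
$\sigma(F)=0$ and $L\sigma=\frac{d}{dt}\big|_{t=0}\phi_t^*\sigma$ exists at
every point and is continuous. For $\sigma,\tau\in\A$ define
\[
B(\sigma,\tau)=\int_{SM}\alpha\wedge L\sigma\wedge\tau .
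\]
If $\sigma$ is smooth, then $L\sigma=\iota_Fd\sigma$ and
\begin{equation}\label{smooth}
\alpha\wedge L\sigma\wedge\tau=d\sigma\wedge\tau ,
\end{equation}
because both $3$-forms give $L\sigma\wedge\tau$ when contracted with $F$. So
$B(\sigma,\sigma)$ extends helicity to $\A$. If $a$ and $Fa$ are continuous
functions, then $a\beta\in\A$, and \eqref{forms} and \eqref{smooth} give
\begin{equation}\label{abeta}
B(a\beta,a\beta)=\int_{SM}a^2\,\alpha\wedge L\beta\wedge\beta
=\int_{SM}a^2\,\Theta .
\end{equation}

\begin{Lemma}\label{sym}
$B$ is symmetric.
\end{Lemma}

\begin{proof}
Put $\Omega=\alpha\wedge\sigma\wedge\tau$. The forms $L\alpha,\sigma,\tau$
all annihilate $F$, so their product is zero, and
\[
L\Omega=\alpha\wedge L\sigma\wedge\tau-\alpha\wedge L\tau\wedge\sigma .
\]
Since $\int\phi_t^*\Omega$ does not depend on $t$, we have $\int L\Omega=0$.
\end{proof}

\begin{Lemma}\label{omega}
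Suppose that $u$ is smooth and $Fu=h\circ\pi+\theta$. Writing $h$ for
$h\circ\pi$, put
\[
\omega=du-\pi^*\theta-h\alpha .
\]
Then $\omega\in\A$, and whenever $a$ and $Fa$ are continuous,
\[
B(\omega-a\beta,\omega-a\beta)=\int_{SM}(h^2+a^2)\,\Theta .
\]
\end{Lemma}

\begin{proof}
The equation for $u$ says exactly that $\omega(F)=0$. As $h$ and $\theta$
come from $M$,
\[
d\omega=-h\,d\alpha+k\,\alpha\wedge\beta
\]
for some function $k$. Thus $d\omega\wedge\beta=0$, and $B(\omega,a\beta)=0$
by \eqref{smooth}. Next, $d\omega\wedge du$ is exact, so
\[
B(\omega,\omega)=-\int_{SM}d\omega\wedge(\pi^*\theta+h\alpha)
=\int_{SM}h\,\big(\theta_x(v)+h\big)\,\Theta=\int_{SM}h^2\,\Theta ,
\]
since $\theta_x(v)$ has mean zero on each fibre. The lemma now follows from
the symmetry of $B$ and \eqref{abeta}.
\end{proof}

\section{Using the weak bundles}

Assume now that $\phi$ is Anosov, with continuous invariant splitting
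$T(SM)=\R F\oplus E^s\oplus E^u$. In this section $W$ is either of the plane
fields $\R F\oplus E^s$ and $\R F\oplus E^u$. We use Ghys' classification of
Anosov flows on circle bundles, in the same form as \cite{DP,EM}.

\begin{Theorem}[{Ghys \cite[Theorem A]{Gh}}]\label{ghys}
If $M$ is a closed oriented surface, any Anosov flow on $SM$ is
topologically orbit equivalent to the geodesic flow of a metric of constant
negative curvature on $M$.
\end{Theorem}

Consequently $\phi$ is transitive, and:
\begin{itemize}
\item[(i)] the closed orbits of $\phi$ are dense;
\item[(ii)] every closed orbit is freely homotopic to some closed orbit
traversed backwards.
\end{itemize}
Indeed, these properties are preserved by orbit equivalence and hold for the
geodesic flow. For (ii), rotate the tangent vectors of a closed geodesic
through the angle $\pi$.

\begin{Lemma}\label{trans}
$W_p\ne\ker\beta_p$ for every $p\in SM$. Equivalently, $V(p)\notin W_p$.
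\end{Lemma}

\begin{proof}
The forms $\beta$ and $L\beta$ annihilate $F$, and they are independent
because $\alpha\wedge L\beta\wedge\beta=\Theta$. So for
$\xi\in W_p\setminus\R F$ the vector $(L\beta(\xi),\beta(\xi))\in\R^2$ is
nonzero, and its polar angle modulo $\pi$ depends only on $p$. This defines a
continuous map
\[
\vartheta:SM\to\R/\pi\Z ,
\]
and we must show that $\vartheta$ omits the value $0$.

Put $y(t)=\beta(d\phi_t\xi)$. Since $W$ is invariant, $\vartheta(\phi_tp)$ is
the polar angle of $(\dot y,y)$. It is therefore smooth in $t$, with
derivative $(\dot y^2-y\ddot y)/(\dot y^2+y^2)$, which equals $1$ when $y=0$.
Thus along any orbit $\vartheta$ crosses $0$ only with positive speed, and the
degree of $\vartheta$ on a closed orbit is the number of its zeros there.
These degrees are nonnegative, so by (ii) they all vanish. Hence $\vartheta$
has no zero on any closed orbit.

Suppose that $\vartheta(p)=0$, and lift $\vartheta$ near $p$ to a real
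function vanishing at $p$. For small $\varepsilon>0$ we have
$\vartheta(\phi_{-\varepsilon}q)<0<\vartheta(\phi_\varepsilon q)$ at $q=p$,
and hence at every nearby $q$. So $\vartheta$ has a zero on every orbit
passing close to $p$. By (i), one of these orbits is closed, a contradiction.
\end{proof}

\begin{Lemma}\label{null}
Let $\omega$ be a smooth $1$-form with $\omega(F)=0$. There is a function
$a$, with $a$ and $Fa$ continuous, such that $\eta=\omega-a\beta$ vanishes on
$W$. Moreover $B(\eta,\eta)=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{trans} we may set $a(p)=\omega(\xi)/\beta(\xi)$ for any
$\xi\in W_p\setminus\R F$. Then $a$ is continuous and $\eta$ vanishes on $W$.
Invariance of $W$ gives $a(\phi_tp)=\omega(d\phi_t\xi)/\beta(d\phi_t\xi)$, so
\[
Fa(p)=\frac{L\omega(\xi)-a(p)\,L\beta(\xi)}{\beta(\xi)}
\]
exists and is continuous. It also shows that $\phi_t^*\eta$ vanishes on $W$
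for all $t$, and hence so does $L\eta$. Two covectors vanishing on the same
plane in a $3$-dimensional space are linearly dependent, so
$L\eta\wedge\eta=0$.
\end{proof}

\section{Proof of Theorem B}

If $h=0$ and $\theta=df$, take $u=f\circ\pi$. Conversely, suppose that
$Fu=h\circ\pi+\theta$ and put $\omega=du-\pi^*\theta-h\alpha$. Let $W$ be
either weak bundle, and let $a$ be the function given by Lemma \ref{null}.
By Lemmas \ref{null} and \ref{omega},
\begin{equation}\label{final}
0=B(\omega-a\beta,\omega-a\beta)=\int_{SM}(h^2+a^2)\,\Theta .
\end{equation}
Hence $h=0$ and $a=0$, and the latter means that $\omega$ vanishes on $W$.
The two weak bundles span $T(SM)$, so $\omega=0$, that is, $du=\pi^*\theta$.
In particular $u$ is constant on the fibres. Thus $u=f\circ\pi$ with $f$
smooth, and $\theta=df$. \qed

\begin{Remark}\label{compare}
Let $H=[V,X]$, and let $H_c=H+cV$ be tangent to $W$. Then $a=H_cu-VFu$, and
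\eqref{final} is equivalent to the case $Fu=h\circ\pi+\theta$ of the identity
\[
2\langle H_cu,VFu\rangle_{L^2}=\|Fu\|_{L^2}^2+\|H_cu\|_{L^2}^2
\]
of \cite[Section 3]{JP}. It also results from combining Theorems 3.3 and 4.4
of \cite{DP}. In those proofs the curvature terms of the Pestov identity are
cancelled by the Riccati equation. Here that cancellation is the relation
$L\eta\wedge\eta=0$, which holds without computation.
\end{Remark}

\begin{Remark}
For a Gaussian thermostat, (i) and (ii) follow directly from the equation
$Fu=\theta$. The flow then preserves the volume $e^u\Theta$, which gives (i)
by Poincar\'e recurrence and the Anosov closing lemma. The flip
$(x,v)\mapsto(x,-v)$ reverses the flow and is homotopic to the identity,
which gives (ii). So in Theorem A, Ghys' theorem is needed only for the
transitivity underlying the definition of $\rho$ and the reduction
\eqref{reduction}.
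\end{Remark}

\end{document}
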